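\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs,slashed}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Hil}{\mathscr{H}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\States}{\mathscr{S}}
\newcommand{\Lip}{\mathsf{L}}
\newcommand{\DN}{\mathsf{DN}}
\newcommand{\TN}{\mathsf{T}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\mk}{\mathsf{mk}}
\newcommand{\Haus}{\mathsf{Haus}}
\newcommand{\spec}{\mathsf{\Lambda}^{\mathsf{spec}}}
\newcommand{\Dirac}{\slashed{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\lip}{Lip}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

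\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Convergence of spectral triples on fractal curves]{A Short Proof of the Convergence of Spectral Triples on the Sierpi\'nski Gasket and other fractal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Landry, Lapidus and Latr\'emoli\`ere proved that the spectral triple of a piecewise $C^1$-fractal curve is the limit, for the spectral propinquity, of the spectral triples of its finite approximations. We give a short proof of their theorem. We place the fractal and its approximation side by side in one ordinary compact metric space. The two Leibniz inequalities required by the spectral propinquity then take one line each, and one of them also controls the dynamics. The proof yields an explicit bound, which has the correct order $2^{-n}$ on the Sierpi\'nski gasket.
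\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a simpler proof of the main theorem of Landry, Lapidus and Latr\'emoli\`ere \cite[Theorem 3.19]{LLL}. That theorem concerns fractals built from countably many $C^1$ curves, such as the Sierpi\'nski gasket and the harmonic gasket. Keeping only finitely many of the curves produces an approximation of the fractal, and also of its spectral triple. The theorem asserts that these approximate spectral triples converge for the spectral propinquity.

\bigskip

The setting is the noncommutative metric geometry of Connes and Rieffel.

\begin{definition}[\cite{Connes,Rieffel,Lat16}]
A \emph{quantum compact metric space} $(\A,\Lip)$ is a unital C*-algebra $\A$ with a lower semicontinuous $[0,\infty]$-valued seminorm $\Lip$ on its self-adjoint part, subject to three conditions. The seminorm is finite on a dense subspace and vanishes exactly on $\R1$. It satisfies
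\[
\max\{\Lip(\Re(ab)),\Lip(\Im(ab))\}\leq\Lip(a)\|b\|+\|a\|\Lip(b).
\]
Finally, $\mk_\Lip(\varphi,\psi)=\sup\{|\varphi(a)-\psi(a)|:\Lip(a)\leq1\}$ metrizes the weak* topology of the state space $\States(\A)$.
\end{definition}

The classical example is $C(Z)$, for a compact metric space $Z$, with the Lipschitz seminorm. In that case $\mk_\Lip$ is the Monge--Kantorovich metric, and on Dirac masses it agrees with the metric of $Z$.

\begin{definition}[\cite{Connes,Lat22}]
Let a unital C*-algebra $\A$ act faithfully and unitally on a Hilbert space $\Hil$, and let $D$ be a self-adjoint operator on $\Hil$ with compact resolvent. For self-adjoint $a\in\A$, put $\Lip_D(a)=\|[D,a]\|$ if $a$ preserves $\dom D$ and the commutator is bounded, and $\Lip_D(a)=\infty$ otherwise. We call $(\A,\Hil,D)$ a \emph{metric spectral triple} when $(\A,\Lip_D)$ is a quantum compact metric space.
\end{definition}

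Christensen, Ivan and Lapidus \cite{CIL} constructed a spectral triple on the Sierpi\'nski gasket as a direct sum over curves. Lapidus and Sarhad \cite{LS} extended the construction to the fractals considered here. The spectral propinquity $\spec$ is a distance between metric spectral triples, due to Latr\'emoli\`ere \cite{Lat22}. General convergence criteria are now available for inductive sequences \cite{FLP}, for collapse \cite{FL}, and for families over a fixed algebra \cite{Lat26}. They do not apply directly here, because our approximating algebras are quotients of the limit algebra. The closest earlier argument known to us is still that of \cite{LLL}.

\bigskip

The proof in \cite{LLL} treats in turn the quantum metrics, the Hilbert spaces, the representations and the unitary groups. It compares functions on the two spaces only at the vertices of the approximation. As a result, it needs a specially built seminorm with an auxiliary parameter and an approximation of states by measures on the vertices. It must also return to the vertices to control the representations.

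We keep the norm that \cite[Lemma 3.12]{LLL} puts on pairs of vectors, together with its two-point base and its lifting by orthogonal projection. The rest is shortened in three ways.
\begin{itemize}
\item The vertices are used once, to show that the two geodesic distances differ by at most $2\eps$ on the whole approximation. We then join \emph{every} point of the approximation to its copy in the fractal at distance $\eps$. This is the classical gluing from the theory of the Gromov--Hausdorff distance \cite[Section 7.3]{BBI}. It produces an ordinary metric space, so there are no quantum metric axioms to verify, and the compatibility of the representations is immediate.
\item The unitary group preserves the norm on pairs of vectors. The inner Leibniz inequality therefore already contains the estimate on the dynamics.
\item We identify the commutator seminorm by a local argument. It needs no decomposition of geodesics and no information about how the curves meet.
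\end{itemize}
No result of \cite{LLL} is used in the proof. Besides textbook analysis and the classical example above, we need only McShane's theorem \cite{McShane}: a real Lipschitz function on a subset of a metric space extends to the whole space with the same Lipschitz constant.

\bigskip

Section 2 contains the metric geometry. Section 3 recalls the spectral triples and the spectral propinquity, and proves the main result, Theorem \ref{main-thm}. Section 4 raises two questions.

\begin{notation}
We write $\Haus_d$ for the Hausdorff distance of a metric $d$, and $\lip(h)$ for the Lipschitz constant of a function $h$ on $[0,1]$. The symbol $\|\cdot\|$ denotes the Euclidean, Hilbert, supremum or operator norm, according to context. A seminorm takes the value $\infty$ outside its domain. Numbered references to \cite{LLL} follow its arXiv version.
\end{notation}

\section{Graph Approximations of Piecewise $C^1$-Fractal Curves}

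\subsection{Piecewise $C^1$-Fractal Curves}

The model to keep in mind is the Sierpi\'nski gasket. Its curves are the edges of the triangles of side $2^{-m}$, for all $m\in\N$, and its $n$-th approximation is the union of the edges with $m\leq n$. The \emph{geodesic distance} of a subset of $\R^p$ is the infimum of the lengths of the paths in that subset between two given points. We work in the following setting throughout.

\begin{hypothesis}\label{main-hyp}
The set $X_\infty\subseteq\R^p$ is a compact metric space for its geodesic distance $d_\infty$. For each $j\in\N$, the curve $C_j:[0,1]\to X_\infty$ is $C^1$ with constant speed $\lambda_j>0$. The ranges of these curves have dense union in $X_\infty$, and $\lambda_j\to0$.

The sequence $(B_n)_{n\in\N}$ in $\N$ is strictly increasing, and $B_\infty=\infty$. For $n\in\N$, the set
\[
X_n=\bigcup_{j\leq B_n}C_j([0,1])
\]
is path connected, with geodesic distance $d_n$. The set of vertices $V_n=\{C_j(0),C_j(1):j\leq B_n\}$ satisfies
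\begin{enumerate}
\item $d_n=d_\infty$ on $V_n\times V_n$,
\item $\Haus_{d_n}(V_n,X_n)\to0$ as $n\to\infty$.
\end{enumerate}
For $n\leq\infty$, we write $\Lip_n$ for the Lipschitz seminorm of $d_n$.
\end{hypothesis}

\begin{remark}\label{hyp-rmk}
This covers \cite[Hypothesis 2.12]{LLL}, after finitely many $n$ are discarded. We have made explicit two conventions of that paper: the curves are parametrized proportionally to arc length, as in the proof of its Theorem 3.2, and the fractal is a compact length space, as in its Section 2.3 and in \cite{LS}. Remark \ref{compact-rmk} shows that the second convention is forced. Piecewise $C^1$-fractal curves are also required in \cite{LLL,LS} to have enough geodesics that are concatenations of the $C_j$. We do not need that axiom.
\end{remark}

Since $C_j$ has speed $\lambda_j$,
\begin{equation}\label{speed-eq}
d_n(C_j(s),C_j(t))\leq\lambda_j|s-t|\qquad(j\leq B_n).
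\end{equation}
For finite $n$, the connected set $X_n$ is a finite union of such curves, so $d_n$ is finite and $(X_n,d_n)$ is compact. For every $n\leq\infty$, the compact metric $d_n$ dominates the Euclidean distance, so the two define the same topology on $X_n$.

All our estimates are in terms of the positive number
\[
\eps_n=\max\Big\{2\,\Haus_{d_n}(V_n,X_n),\ \Haus_{d_\infty}(X_n,X_\infty),\ \sup_{j>B_n}\lambda_j\Big\}.
\]

\begin{lemma}\label{distortion-lemma}
We have $\eps_n\to0$, and $d_\infty\leq d_n\leq d_\infty+2\eps_n$ on $X_n\times X_n$.
\end{lemma}

\begin{proof}
The middle term of $\eps_n$ tends to $0$ because the sets $X_n$ increase to a dense subset of a compact space. The other two tend to $0$ by hypothesis. Clearly $d_\infty\leq d_n$. Given $x,y\in X_n$, take vertices $v,w$ within $\eps_n/2$ of them for $d_n$, and hence for $d_\infty$. Then
\[
d_n(x,y)\leq d_n(v,w)+\eps_n=d_\infty(v,w)+\eps_n\leq d_\infty(x,y)+2\eps_n.\qedhere
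\]
\end{proof}

\subsection{Metric Convergence}

Quantum compact metric spaces are compared by means of tunnels.

\begin{definition}[\cite{Lat17}]
A \emph{quantum isometry} $\pi:(\A,\Lip)\to(\A',\Lip')$ is a surjective *-morphism such that $\Lip'(a')=\inf\{\Lip(a):\pi(a)=a'\}$ for all self-adjoint $a'$. A \emph{tunnel} is a quantum compact metric space $(\A,\Lip)$ with two quantum isometries $\pi_1,\pi_2$ onto quantum compact metric spaces with algebras $\A_1,\A_2$. Its \emph{extent} is
\[
\max_{j=1,2}\Haus_{\mk_\Lip}\big(\States(\A),\{\varphi\circ\pi_j:\varphi\in\States(\A_j)\}\big).
\]
\end{definition}

Our tunnels all come from the following standard observation (compare \cite{Rieffel,Lat16}).

\begin{lemma}\label{classical-lemma}
Let $Z$ be a compact metric space, and let $Z_1,Z_2$ be closed subsets such that each point of $Z$ is within $r$ of both. For the Lipschitz seminorms, the restriction maps $C(Z)\to C(Z_j)$ form a tunnel of extent at most $r$.
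\end{lemma}

\begin{proof}
Restriction is a quantum isometry by McShane's theorem. The probability measures on $Z$ within distance $r$ of $\States(C(Z_j))$ form a closed convex set. It contains every Dirac mass, so it is all of $\States(C(Z))$.
\end{proof}

Fix $n\in\N$. Let $Z_n$ be the disjoint union $X_\infty\sqcup X_n$. We keep the metrics $d_\infty$ and $d_n$ on the two pieces, and define the distance across by
\[
\delta(x,y)=d_\infty(x,y)+\eps_n\qquad(x\in X_\infty,\ y\in X_n).
\]

\begin{lemma}\label{gluing-lemma}
This makes $Z_n$ a compact metric space. With its Lipschitz seminorm $\Lip$, the algebra $C(Z_n)=C(X_\infty)\oplus C(X_n)$ is a tunnel of extent at most $2\eps_n$ between $(C(X_\infty),\Lip_\infty)$ and $(C(X_n),\Lip_n)$. Moreover, for real $f$ and $g$,
\begin{equation}\label{close-eq}
\big\|f|_{X_n}-g\big\|\leq\eps_n\Lip(f,g).
\end{equation}
\end{lemma}

\begin{proof}
For $x\in X_\infty$ and $y,y'\in X_n$, Lemma \ref{distortion-lemma} gives
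\[
d_n(y,y')\leq d_\infty(y,y')+2\eps_n\leq\delta(x,y)+\delta(x,y').
\]
The other triangle inequalities that involve both pieces follow from the one for $d_\infty$ and from $d_\infty\leq d_n$. Both pieces are compact, and every point is within $2\eps_n$ of each of them, so Lemma \ref{classical-lemma} applies. Finally, the two copies of a point of $X_n$ are at distance $\eps_n$, which gives \eqref{close-eq}.
\end{proof}

\section{Convergence of Spectral Triples}

\subsection{The Spectral Triples}

We recall the construction of \cite{CIL,LS}, normalized as in \cite{LLL}. On $\mathscr J=L^2([-1,1])$, let
\[
\Dirac=-i\frac{d}{dt}+\frac\pi2
\]
with periodic boundary conditions. This operator is self-adjoint, with simple eigenvalues $\pi(k+\frac12)$ for $k\in\Z$. In particular, $\Dirac^{-1}$ is a compact contraction. A function $h\in C([0,1])$ acts on $\mathscr J$ as multiplication by $t\mapsto h(|t|)$. For $n\leq\infty$, set
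\[
\Hil_n=\bigoplus_{j\leq B_n}\mathscr J,\qquad D_n=\bigoplus_{j\leq B_n}\lambda_j^{-1}\Dirac,
\]
where $D_n$ has its natural self-adjoint domain. A function $f\in C(X_n)$ acts on the $j$-th summand through $f\circ C_j$. This action is faithful because the curves have dense union. The $j$-th block of $D_n^{-1}$ is compact with norm at most $\lambda_j$, and $\lambda_j\to0$, so $D_n^{-1}$ is compact.

The next statement is \cite[Theorem 3.2]{LLL}; for $n=\infty$ it goes back to \cite{CIL,LS}. We prove it with the usual principle that Lipschitz bounds for a geodesic distance can be checked locally.

\begin{theorem}\label{lip-thm}
For all $n\leq\infty$ we have $\Lip_{D_n}=\Lip_n$. Hence $(C(X_n),\Hil_n,D_n)$ is a metric spectral triple.
\end{theorem}

\begin{proof}
If $h\in C([0,1])$ preserves $\dom\Dirac$, then it is absolutely continuous, as one sees by applying it to the constant function. The commutator $[\Dirac,h]$ is multiplication by the derivative of $-i\,h(|t|)$. So $\Lip_{\Dirac}(h)=\lip(h)$, and taking the direct sum gives
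\begin{equation}\label{sup-eq}
\Lip_{D_n}(f)=\sup_{j\leq B_n}\lambda_j^{-1}\lip(f\circ C_j).
\end{equation}
By \eqref{speed-eq}, this is at most $\Lip_n(f)$. For the converse, assume $\Lip_{D_n}(f)\leq1$.

Suppose first that $n$ is finite, and let $z_k\to z$ in $X_n$ with $z_k\neq z$. Along a subsequence, $z_k=C_j(t_k)$ with $j$ fixed and $t_k\to t$. Then $z=C_j(t)$, and
\[
\frac{|f(z_k)-f(z)|}{\|z_k-z\|}\leq\frac{\lambda_j|t_k-t|}{\|C_j(t_k)-C_j(t)\|}\longrightarrow1.
\]
So for every $\kappa>1$ and $z\in X_n$, we have $|f(z')-f(z)|\leq\kappa\|z'-z\|$ for all $z'\in X_n$ near $z$. Now let $\gamma:[0,1]\to X_n$ be a rectifiable path. The set of $t$ such that
\[
|f(\gamma(t))-f(\gamma(0))|\leq\kappa\length(\gamma|_{[0,t]})
\]
is closed and contains $0$. By the local bound, its largest element must be $1$. Letting $\kappa\to1$ gives $\Lip_n(f)\leq1$.

Suppose now that $n=\infty$. For $x,y\in X_m$, the finite case and Lemma \ref{distortion-lemma} give $|f(x)-f(y)|\leq d_\infty(x,y)+2\eps_m$. Let $m\to\infty$ and use the density of $\bigcup_mX_m$ to obtain $\Lip_\infty(f)\leq1$.
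\end{proof}

\subsection{The Spectral Propinquity}

This subsection only recalls definitions, in the form used in \cite[Section 3]{LLL}.

\begin{definition}[\cite{Lat21,Lat22}]\label{bundle-def}
A \emph{metrical quantum vector bundle} $(\M,\TN,\B,\Q,\A,\Lip)$ consists of quantum compact metric spaces $(\A,\Lip)$ and $(\B,\Q)$, a right Hilbert $\B$-module $\M$ on which $\A$ acts by adjointable operators, and a norm $\TN$ on a dense subspace of $\M$, such that:
\begin{enumerate}
\item[(a)] $\TN$ dominates the norm of $\M$, and its closed unit ball is compact in $\M$;
\item[(b)] (\emph{inner Leibniz inequality}) $\Q(\Re\inner{\omega}{\omega'})$ and $\Q(\Im\inner{\omega}{\omega'})$ are at most $2\,\TN(\omega)\TN(\omega')$;
\item[(c)] (\emph{modular Leibniz inequality}) $\TN(a\omega)\leq(\|a\|+\Lip(a))\TN(\omega)$ for $a\in\dom\Lip$.
\end{enumerate}
\end{definition}

A metric spectral triple $(\A,\Hil,D)$ defines the bundle $(\Hil,\DN,\C,0,\A,\Lip_D)$, where $\DN(\xi)=\|\xi\|+\|D\xi\|$; see \cite[Theorem 2.7]{Lat22}. Here (a) holds because $D$ is self-adjoint with compact resolvent, (b) is trivial, and (c) follows from $Da\xi=aD\xi+[D,a]\xi$.

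\begin{definition}[\cite{Lat21,Lat22}]
Let $(\A_j,\mathscr K_j,E_j)$, for $j=1,2$, be metric spectral triples with graph norms $\DN_j$. A \emph{metrical tunnel} between them is a bundle $(\M,\TN,\B,\Q,\A,\Lip)$ together with quantum isometries $\pi_j:\A\to\A_j$ and $\theta_j:\B\to\C$, and linear surjections $\Pi_j:\M\to\mathscr K_j$, such that
\begin{gather*}
\Pi_j(a\omega b)=\pi_j(a)\Pi_j(\omega)\theta_j(b),\qquad\inner{\Pi_j\omega}{\Pi_j\omega'}=\theta_j(\inner{\omega}{\omega'}),\\
\DN_j(\xi)=\inf\{\TN(\omega):\Pi_j\omega=\xi\}.
\end{gather*}
Its \emph{extent} is the larger of the extents of the tunnels $(\A,\Lip,\pi_1,\pi_2)$ and $(\B,\Q,\theta_1,\theta_2)$.
\end{definition}

\begin{definition}[\cite{Lat22,LLL}]\label{spec-def}
The \emph{spectral propinquity} $\spec$ between these triples is the minimum of $\frac{\sqrt2}{2}$ and the infimum of all $r>0$ with the following property. There are a metrical tunnel of extent at most $r$ and maps $\varsigma_1,\varsigma_2:\R\to\R$ fixing $0$ such that, whenever $\{j,k\}=\{1,2\}$,
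\[
\big||\varsigma_j(s)+\varsigma_j(t)-u|-|s+t-\varsigma_k(u)|\big|\leq r\qquad(|s|,|t|,|u|\leq1/r)
\]
and
\begin{equation}\label{reach-eq}
\sup_{\DN_j(\xi)\leq1}\ \inf_{\DN_k(\eta)\leq1}\ \sup_{\substack{|t|\leq1/r\\ \TN(\omega)\leq1}}\big|\inner{e^{itE_j}\xi}{\Pi_j\omega}-\inner{e^{i\varsigma_j(t)E_k}\eta}{\Pi_k\omega}\big|\leq r.
\end{equation}
\end{definition}

We shall take $\varsigma_1=\varsigma_2=\mathrm{id}$, for which the first condition is trivial, and obtain \eqref{reach-eq} uniformly over all $t\in\R$. The proof therefore also covers the later formulation in \cite{Lat26}, which uses $t\geq0$ and no time changes.

\subsection{The Main Theorem}

\begin{theorem}\label{main-thm}
Under Hypothesis \ref{main-hyp},
\[
\spec\big((C(X_n),\Hil_n,D_n),(C(X_\infty),\Hil_\infty,D_\infty)\big)\leq2\eps_n\xrightarrow{\ n\to\infty\ }0.
\]
\end{theorem}

\begin{proof}
Fix $n$, and write $\eps=\eps_n$ and $D=D_\infty$. View $\Hil_n$ as a subspace of $\Hil_\infty$, with orthogonal projection $P$. This subspace reduces $D$, and $D$ restricts to $D_n$ on it, so one symbol $\DN$ serves for both graph norms. A function $f\in C(X_\infty)$ acts on $\Hil_n$ as $f|_{X_n}$. The blocks of $D^{-1}$ with $j>B_n$ have norm at most $\eps$, so
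\begin{equation}\label{tail-eq}
\|\xi-P\xi\|\leq\eps\|D\xi\|\qquad(\xi\in\dom D).
\end{equation}

Let $(C(Z_n),\Lip)$ be the tunnel of Lemma \ref{gluing-lemma}. By Theorem \ref{lip-thm}, it joins the quantum metrics of our two triples. Let $(\C^2,\Q)$ be the tunnel from $\C$ to $\C$ given by two points at distance $\eps$, so that $\Q(z,w)=|z-w|/\eps$. Both tunnels have extent at most $2\eps$. Let $\M=\Hil_\infty\oplus\Hil_n$, with the left action of $C(Z_n)$, the right action of $\C^2$ and the $\C^2$-valued inner product all defined coordinatewise. The coordinate projections respect these operations. Following \cite{LLL}, put
\[
\TN(\xi,\eta)=\max\{\DN(\xi),\ \DN(\eta),\ \|\xi-\eta\|/\eps\}.
\]
This norm dominates the module norm $\max\{\|\xi\|,\|\eta\|\}$, and its unit ball is a closed subset of the product of the two compact $\DN$-balls. So (a) holds. By \eqref{tail-eq},
\begin{equation}\label{lift-eq}
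\TN(\xi,P\xi)=\DN(\xi)\quad\text{and}\quad\TN(\eta,\eta)=\DN(\eta)\qquad(\xi\in\dom D,\ \eta\in\dom D_n),
\end{equation}
so the two graph norms are the quotients of $\TN$.

Let $\omega=(\xi,\eta)$ and $\omega'=(\xi',\eta')$ lie in $\dom\TN$, and let $a=(f,g)\in\dom\Lip$. By the Cauchy--Schwarz inequality and by \eqref{close-eq}, respectively,
\begin{gather}
|\inner{\xi}{\xi'}-\inner{\eta}{\eta'}|\leq\|\xi-\eta\|\|\xi'\|+\|\eta\|\|\xi'-\eta'\|\leq2\eps\,\TN(\omega)\TN(\omega'),\label{inner-eq}\\
\|f\xi-g\eta\|\leq\|f\|\|\xi-\eta\|+\big\|f|_{X_n}-g\big\|\|\eta\|\leq\eps\,(\|a\|+\Lip(a))\TN(\omega).\label{module-eq}
\end{gather}
Inequality \eqref{inner-eq} gives (b). Inequality \eqref{module-eq}, together with (c) for each of the two triples, gives (c) for $\TN$. We thus have a metrical tunnel of extent at most $2\eps$.

Finally, $e^{itD}$ restricts to $e^{itD_n}$ on $\Hil_n$ and preserves both $\|\cdot\|$ and $\DN$. Acting on both coordinates, it therefore preserves $\TN$. So \eqref{inner-eq} gives
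\[
|\inner{e^{itD}\xi}{\xi'}-\inner{e^{itD_n}\eta}{\eta'}|\leq2\eps\qquad(t\in\R)
\]
whenever $\TN(\xi,\eta)\leq1$ and $\TN(\xi',\eta')\leq1$. By \eqref{lift-eq}, every vector in either $\DN$-ball is a coordinate of such a pair $(\xi,\eta)$, and the other coordinate lies in the other $\DN$-ball. Hence \eqref{reach-eq} holds with $r=2\eps$ and $\varsigma_1=\varsigma_2=\mathrm{id}$. Since $\eps_n\to0$ by Lemma \ref{distortion-lemma}, the theorem follows.
\end{proof}

The proof is complete. The two comments below are not needed for it.

\begin{remark}\label{compact-rmk}
The theorem has no meaning unless the limit triple is metric, and this forces a fractal curve to be compact for $d_\infty$. To see this, assume only that $X_\infty$ is compact and connected in $\R^p$. Fix $x\in X_\infty$. For $s>0$, let $f_s(y)$ be the infimum of the lengths of the polygonal lines from $x$ to $y$ with corners in $X_\infty$ and sides shorter than $s$. Then $f_s$ is locally $1$-Lipschitz for the Euclidean distance, so $\Lip_{D_\infty}(f_s)\leq1$ by \eqref{sup-eq}. By the Arzel\`a--Ascoli theorem, $f_s(y)$ increases to $d_\infty(x,y)$ as $s\to0$. Thus $\mk_{\Lip_{D_\infty}}$ dominates $d_\infty$ on points. If the triple is metric, it follows that $d_\infty$ induces the Euclidean topology.
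\end{remark}

\begin{example}\label{gasket-ex}
The Sierpi\'nski gasket of side $1$, with its standard approximations, satisfies Hypothesis \ref{main-hyp} by \cite[Theorem 2.9]{LLL}, and $\eps_n=2^{-n}$. The distance in Theorem \ref{main-thm} then lies between $2^{-n-2}$ and $2^{1-n}$.

For the lower bound, we compare diameters. Any two of the three half-size cells share a corner, so by induction on the level any two vertices are within distance $1$. Hence $X_\infty$ has diameter $1$. Every segment of $X_n$ is horizontal or makes an angle of $60^\circ$ with the base, so a path from the apex to the base has length at least $1$. The midpoint of a level-$n$ edge on the base can only be reached through an endpoint of that edge, so $X_n$ has diameter at least $1+2^{-n-1}$. A tunnel of extent $r$ embeds the two state spaces isometrically within Hausdorff distance $r$ of each other, so their diameters differ by at most $2r$. Therefore $r\geq2^{-n-2}$.
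\end{example}

\section{Future Directions}

The proof suggests two questions.
\begin{itemize}
\item In Example \ref{gasket-ex}, does $2^n$ times the spectral propinquity converge, and if so, to what? For the harmonic gasket, does $\eps_n$ also give the correct order?
\item Commutativity enters the construction of the metrical tunnel only through Lemma \ref{gluing-lemma}. Which noncommutative direct sums of spectral triples admit tunnels of small extent, satisfying \eqref{close-eq}, to their finite partial sums?
\end{itemize}

\end{document}
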